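\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\NP}{{\mathcal N}_0}
\newcommand{\eps}{\varepsilon}

\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\begin{document}
\title{A short proof of the Maillet type theorem for nonlinear totally
characteristic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lastra and Tahara determined a formal Gevrey order $(s_0,\sigma_0)$
for the power series solution of a nonlinear totally characteristic equation
$(t\partial_t)^mu=F(t,x,\{(t\partial_t)^j\partial_x^{\alpha}u\}_{j+\alpha\le m,j<m})$.
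We give a short, self-contained proof of their theorem, in which regular and
irregular singularities are treated together. The Taylor coefficients are
divided by one explicit weight, which removes all derivatives from the
recurrence. We also give a short proof of the optimality of the order, and a
sharper order for equations with arbitrary derivatives in the nonlinear part.
\end{abstract}

\section{Introduction}

A power series that solves an algebraic ordinary differential equation may
diverge, but by Maillet's theorem of 1903 \cite{maillet} its coefficients grow
at most like a power of the factorial. Lastra and Tahara \cite{LT} obtained the
corresponding result, with explicit orders, for nonlinear totally
characteristic partial differential equations. Our purpose is to simplify the
proof of their theorem.

The notation follows \cite{LT}. Let $\BN=\{0,1,\ldots\}$,
$\BN^*=\BN\setminus\{0\}$, $m\in\BN^*$ and
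$$I_m=\{(j,\alpha)\in\BN^2\,;\,j+\alpha\le m,\ j<m\}.$$
We use complex variables $t$, $x$, $\bz=\{z_{j,\alpha}\}_{(j,\alpha)\in I_m}$
and multi-indices $\bnu=\{\nu_{j,\alpha}\}_{(j,\alpha)\in I_m}$. We put
$[\rho]_\alpha=\rho(\rho-1)\cdots(\rho-\alpha+1)$, with $[\rho]_0=1$. For a
power series $f$, the relation $f\gg0$ means that its coefficients are
nonnegative.

The equation under study is
\begin{equation}\label{eq}
 (t\partial_t)^mu=F\bigl(t,x,\{(t\partial_t)^j\partial_x^\alpha u\}_{(j,\alpha)\in I_m}\bigr),
\end{equation}
where
\begin{itemize}
\item[A$_1$)] $F(t,x,\bz)$ is holomorphic near the origin,
\item[A$_2$)] $F(0,x,\boldsymbol 0)\equiv0$,
\item[A$_3$)] $(\partial_{z_{j,\alpha}}F)(0,x,\boldsymbol 0)=O(x^\alpha)$ as
$x\to0$, for all $(j,\alpha)\in I_m$.
\end{itemize}
Equivalently,
$$F=a(x)t+\sum_{(j,\alpha)\in I_m}x^\alpha c_{j,\alpha}(x)z_{j,\alpha}+R_2(t,x,\bz),$$
where $a$, $c_{j,\alpha}$, $R_2$ are holomorphic and $R_2$ has order at least
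two in $(t,\bz)$. Put
$$L(\lambda,\rho)=\lambda^m-\sum_{(j,\alpha)\in I_m}c_{j,\alpha}(0)\lambda^j[\rho]_\alpha .$$
The following known fact is recovered in Section~\ref{secrec}.

\begin{prop}\label{formal}
Suppose that
$$L(k,l)\ne0\quad\mbox{for all }(k,l)\in\BN^*\times\BN.\leqno{\rm(N)}$$
Then (\ref{eq}) has exactly one formal solution of the form
$u=\sum_{k\ge1,\,l\ge0}u_{k,l}t^kx^l$.
\end{prop}

\begin{defin}
For $s,\sigma\ge1$, the formal Gevrey class $G\{t,x\}_{(s,\sigma)}$ consists of
the series $\sum f_{k,l}t^kx^l$ for which
$\sum f_{k,l}\,k!^{1-s}\,l!^{1-\sigma}t^kx^l$ converges near the origin.
\end{defin}

Conditions for the convergence of $u$ are due to Chen--Tahara \cite{CT} and
Tahara \cite{T}. Its Gevrey order was found by Chen--Luo--Tahara \cite{CLT} for
$m=1$ (see also Shirai \cite{S} for first order equations), and in \cite{LT}
for all $m$. The proof in \cite{LT} is the only one of the general result that
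we know. It uses a scale of modified Borel operators, a Nagumo type lemma for
that scale, estimates for an auxiliary ordinary differential equation, and an
induction on all the derivatives against a majorant equation with a parameter.
The regular case and a lower bound for $L$ are imported from \cite{T}.

Here we work directly with the numbers $u_{k,l}$, and compare them with the
weight
$$w(k,l)=k!^{s-1}\,l!^{\sigma-1}\binom{Mk+l}{l}^{\sigma},\qquad M=2m+2.$$
The binomial factor grows only exponentially, so it does not affect the Gevrey
class. The weight is supermultiplicative, and the quotients of its neighboring
values are explicit. These two facts replace the Borel operators, the Nagumo
lemma and the auxiliary equation. The regular case needs no separate argument.
We also prove the lower bound for $L$, so that no result is quoted.

Several ingredients have precedents. The number $\binom{Mk+l}{l}$ is the
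coefficient of $x^l$ in $(1-x)^{-Mk-1}$, a majorant of the kind used in
\cite{GT,CLT,LT}. To control products we insert a negative power of the degree.
This classical device appears in Lax \cite{lax}, and is applied to the degree
in $t$ in \cite{LT}. Banach spaces defined by factorial weights or by majorant
series were used for related problems by Malgrange \cite{malgrange},
Miyake--Hashimoto \cite{MH} and Pong\'erard \cite{P}.

Section~\ref{secmain} contains the statements. Section~\ref{secprep} introduces
the weight, the lower bound for $L$ and the recurrence, and
Section~\ref{secproof} proves the main theorem. The last two sections are
complements: Section~\ref{secopt} deals with optimality and
Section~\ref{secgen} with a wider class of equations.

\section{Main result}\label{secmain}

The definitions in this section are taken from \cite{T,LT}.

\subsection{The Newton polygon and the generalized Poincar\'e condition}

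Put $c_{m,0}=-1$ and
$\Lambda_0=\{(m,0)\}\cup\{(j,\alpha)\in I_m\,;\,c_{j,\alpha}(0)\ne0\}$. The
\emph{Newton polygon} $\NP$ is the convex hull of $\Lambda_0+(-\infty,0]^2$.
Its sides are a vertical half line ending at $(m,0)$, finitely many segments of
negative slope (possibly none), and a horizontal half line. For a nonvertical
side $\Gamma$ let
$$P_\Gamma(X)=\sum_{(j,\alpha)\in\Lambda_0\cap\Gamma}c_{j,\alpha}(0)X^j .$$
The \emph{generalized Poincar\'e condition} reads:
\begin{itemize}
\item[(GP)] $P_\Gamma$ has no root in $(0,\infty)$ if $\Gamma$ is a segment,
and no root in $\BN^*$ if $\Gamma$ is horizontal.
\end{itemize}
In \cite{LT} the polynomial of a segment is divided by its lowest power of $X$,
and roots in $[0,\infty)$ are excluded. This is the same condition.

\subsection{On the indices $\sigma_0$ and $s_0$}

Let $\Lambda_1$ be the set of $(j,\alpha)\in I_m$ such that $c_{j,\alpha}$ has
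a zero of finite order $p_{j,\alpha}\ge1$ at $x=0$, and let
$d_{j,\alpha}=\min\{y\in\BR\,;\,(j,\alpha-y)\in\NP\}$. The
\emph{irregularity} at $x=0$ is
$$\sigma_0=1+\max\Bigl[\,0,\ \max_{(j,\alpha)\in\Lambda_1}\frac{d_{j,\alpha}}{p_{j,\alpha}}\Bigr].$$
Let $L_{\mu,j,\alpha}\in\BN^*\cup\{\infty\}$ be the order in $(t,\bz)$ of
$(\partial_{z_{j,\alpha}}\partial_x^\mu R_2)(t,0,\bz)$. With the convention
$1/\infty=0$, put
\begin{equation}\label{s0}
 s_0=1+\max\Bigl[\,0,\ \max_{0\le\mu<m}\ \max_{(j,\alpha)\in I_m}
 \frac{j+\mu+\sigma_0(\alpha-\mu)-m}{L_{\mu,j,\alpha}}\Bigr].
\end{equation}

\subsection{Statements}

\begin{theo}[Main Theorem of \cite{LT}]\label{main}
Suppose {\rm A$_1$)--A$_3$), (N)} and {\rm(GP)}, and let $u$ be the solution in
Proposition~\ref{formal}.
\begin{itemize}
\item[(i)] If $\sigma_0=1$, then $u$ converges near the origin.
\item[(ii)] If $\sigma_0>1$, then $u\in G\{t,x\}_{(s,\sigma)}$ whenever
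$s\ge s_0$ and $\sigma\ge\sigma_0$.
\end{itemize}
\end{theo}

\begin{theo}[Optimality, cf.\ {\cite[Theorem 3]{LT}}]\label{opt}
Suppose {\rm A$_1$)--A$_3$)} and
\begin{itemize}
\item[$c_1)$] $a\gg0$, and $a^{(l)}(0)>0$ for $0\le l\le m$,
\item[$c_2)$] $c_{j,\alpha}(0)\le0$ and $c_{j,\alpha}(x)-c_{j,\alpha}(0)\gg0$
for all $(j,\alpha)\in I_m$,
\item[$c_3)$] $R_2\gg0$, and $R_2$ is not independent of $\bz$.
\end{itemize}
Then {\rm(N)} and {\rm(GP)} hold, and $u\in G\{t,x\}_{(s,\sigma)}$ exactly when
$s\ge s_0$ and $\sigma\ge\sigma_0$.
\end{theo}

The dependence of $R_2$ on $\bz$ is not listed among the hypotheses in
\cite{LT}, but the proof given there uses it. It cannot be omitted.

\medskip
\noindent\textbf{Example:} The equation
$$\bigl((t\partial_t)^4+(x\partial_x)^2\bigr)u
  =(1+x+\cdots+x^4)t+x(t\partial_t)^2(x\partial_x)^2u$$
has $R_2=0$ and $\sigma_0=2$, and satisfies the remaining hypotheses. Its
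solution is $t\sum_l u_{1,l}x^l$, with $(1+l^2)u_{1,l}=(l-1)^2u_{1,l-1}$ for
$l\ge5$. This series converges.

\section{Preparatory results}\label{secprep}

We fix $M=2m+2$. All that we need about this integer is
\begin{equation}\label{M}
 j+\alpha+1\le M/2\quad\mbox{for every variable }z_{j,\alpha}.
\end{equation}
The \emph{degree} of $(k,l)\in\BN^2$ is $n=Mk+l$. Likewise $n_h$ denotes the
degree of $(k_h,l_h)$.

\subsection{On the weight}

Given $s,\sigma\ge1$, define
$w(k,l)=k!^{s-1}\,l!^{\sigma-1}\binom nl^{\sigma}\ge1$ for $(k,l)\in\BN^2$.

\begin{lemma}\label{weight}
We have
\begin{gather}
 w(k,l)\,w(k',l')\le w(k+k',l+l'),\label{w1}\\
 \frac{w(k,l)}{w(k,l-1)}=\frac{n^\sigma}{l}\ge n^{\sigma-1}\qquad(l\ge1),\label{w2}\\
 k^{s-1}\le k^{s-1}\Bigl(\frac{n}{Mk}\Bigr)^{M\sigma}
 \le\frac{w(k,l)}{w(k-1,l)}\le n^{s+M\sigma}\qquad(k\ge1).\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality follows from $k!\,k'!\le(k+k')!$, the same for $l$, and
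$\binom nl\binom{n'}{l'}\le\binom{n+n'}{l+l'}$. The quotient in (\ref{w2}) is
$l^{\sigma-1}(n/l)^\sigma$. The quotient in (\ref{w3}) is
$k^{s-1}\prod_{h=0}^{M-1}\bigl(\frac{n-h}{Mk-h}\bigr)^\sigma$, and each
fraction lies between $n/(Mk)$ and $n$.
\end{proof}

\subsection{On the polynomial $L$}

For $(k,l)\in\BN^*\times\BN$ put
$$\phi(k,l)=\max_{(j,\alpha)\in\Lambda_0}k^j(l+1)^\alpha
          =\max_{(\xi,\eta)\in\NP}k^\xi(l+1)^\eta .$$
The two maxima agree because $\xi\log k+\eta\log(l+1)$ is a linear form in
$(\xi,\eta)$ with nonnegative coefficients. The function $\phi$ is
nondecreasing in each variable, and $\phi(k,l)\ge k^m\ge1$. The next lemma is a
form of \cite[Proposition 1]{T}.

\begin{lemma}\label{lower}
Under {\rm(N)} and {\rm(GP)} there is $c_0>0$ such that $|L|\ge c_0\phi$ on
$\BN^*\times\BN$.
\end{lemma}

\begin{proof}
Suppose that $L/\phi\to0$ along a sequence of points $(k,l)$. After passing to
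a subsequence, $l$ is constant or tends to infinity, and
$k^j(l+1)^\alpha/\phi(k,l)$ has a limit $\omega_{j,\alpha}\in[0,1]$ for each
$(j,\alpha)\in\Lambda_0$. One of these limits is $1$. If $l$ were constant, (N)
would force $k\to\infty$, and then $L\sim k^m\sim\phi$. So $l\to\infty$, and
\begin{equation}\label{limit}
 \sum_{(j,\alpha)\in\Lambda_0}c_{j,\alpha}(0)\,\omega_{j,\alpha}=0 .
\end{equation}
Hence at least two of the limits are nonzero. They have different indices $j$,
since $l\to\infty$. Taking their quotient, we find $\theta\in\BR$ such that
$k/(l+1)^\theta\to X\in(0,\infty)$. As $k\in\BN^*$, we have $\theta\ge0$, and
$X\in\BN^*$ if $\theta=0$.

Now $k^j(l+1)^\alpha\sim X^j(l+1)^{\theta j+\alpha}$. Thus
$\omega_{j,\alpha}\ne0$ exactly at the points of $\Lambda_0$ that maximize
$\theta j+\alpha$, and at those points $\omega_{j,\alpha}$ is proportional to
$X^j$. There are at least two such points, so they form $\Lambda_0\cap\Gamma$
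for a side $\Gamma$ of slope $-\theta$. Then (\ref{limit}) says
$P_\Gamma(X)=0$, contrary to (GP).
\end{proof}

\subsection{On the recurrence}\label{secrec}

Equation (\ref{eq}) can be written as
$L(t\partial_t,x\partial_x)u=g(t,x,\{(t\partial_t)^j\partial_x^\alpha u\})$,
where
$$g=a(x)t+\sum_{(j,\alpha)\in I_m}x^\alpha
  \bigl(c_{j,\alpha}(x)-c_{j,\alpha}(0)\bigr)z_{j,\alpha}+R_2
  =\sum_{i,\mu,\bnu}g_{i,\mu,\bnu}\,t^ix^\mu\bz^{\bnu}.$$
Only monomials with $g_{i,\mu,\bnu}\ne0$ are considered. For each of them we
put $r=|\bnu|$ and $q=i+r-1$, and write
$\bz^{\bnu}=z_{j_1,\alpha_1}\cdots z_{j_r,\alpha_r}$. The quadruples
$(q,\mu,j_h,\alpha_h)$, $1\le h\le r$, that arise in this way are called
\emph{admissible}. The form of $g$ shows that
\begin{equation}\label{shape}
 \mbox{every monomial has $i\ge1$, or has $r\ge2$, or is
 $x^\mu z_{j,\alpha}$ with $\mu>\alpha$.}
\end{equation}

For $u=\sum_{k\ge1,\,l\ge0}u_{k,l}t^kx^l$, the equation is equivalent to
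\begin{equation}\label{rec}
 L(k,l)\,u_{k,l}=\sum_{i,\mu,\bnu}g_{i,\mu,\bnu}\sideset{}{^*}\sum
 \prod_{h=1}^r k_h^{j_h}[l_h]_{\alpha_h}u_{k_h,l_h},
 \qquad (k,l)\in\BN^*\times\BN .
\end{equation}
Here $\sum^*$ runs over the integers $k_h\ge1$, $l_h\ge\alpha_h$ such that
\begin{equation}\label{star}
 k=i+\sum_{h=1}^rk_h,\qquad l=\mu+\sum_{h=1}^r(l_h-\alpha_h).
\end{equation}
For $r=0$ the inner sum is $1$ if $(k,l)=(i,\mu)$, and $0$ otherwise. The right
side of (\ref{rec}) has finitely many terms. In each of them $k\ge k_h+q$ and
$l\ge l_h+\mu-\alpha_h$, so (\ref{M}) and (\ref{shape}) give
\begin{equation}\label{drop}
 n-n_h\ge Mq+\mu-\alpha_h>0 .
\end{equation}
Under (N), therefore, (\ref{rec}) determines $u_{k,l}$ by induction on the
degree. This proves Proposition~\ref{formal}.

\section{Proof of Theorem~\ref{main}}\label{secproof}

If $\sigma_0=1$, the numerators in (\ref{s0}) equal $j+\alpha-m\le0$, so
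$s_0=1$. Since the Gevrey classes increase with the order, both parts of the
theorem follow from $u\in G\{t,x\}_{(s_0,\sigma_0)}$. In this section we take
$s=s_0$ and $\sigma=\sigma_0$. The values of these indices enter only through
the following lemma.

\begin{lemma}\label{index}
Let $(q,\mu,j,\alpha)$ be admissible, and put
$\gamma=\sigma\alpha-(\sigma-1)\mu$. If $q=0$, then $(j,\gamma)\in\NP$. If
$q\ge1$, then $j+\gamma\le m+q(s-1)$.
\end{lemma}

\begin{proof}
Note that $\gamma=\alpha-(\sigma-1)(\mu-\alpha)=\mu+\sigma(\alpha-\mu)$. Let
$q=0$, so that $\mu>\alpha$. Either $(j,\alpha)\in\Lambda_0$ and
$\gamma\le\alpha$, or $(j,\alpha)\in\Lambda_1$ and
$\mu-\alpha\ge p_{j,\alpha}$, which gives $\gamma\le\alpha-d_{j,\alpha}$. In
both cases $(j,\gamma)\in\NP$.

Let $q\ge1$, so that $L_{\mu,j,\alpha}\le q$. For $\mu<m$ the claim follows
from (\ref{s0}). For $\mu\ge m$ we have $j+\gamma\le j+\alpha\le m$.
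\end{proof}

\subsection{Two estimates for one factor}

Put $E_{j,\alpha}(k,l)=k^j[l]_\alpha w(k,l)$, $K=s+2M\sigma$ and
$C=(2M)^{M\sigma}$. In each product in (\ref{rec}), the sharp estimate
(\ref{sharp}) below will be used for a factor of largest degree, and the rough
estimate (\ref{rough}) for all the others.

\begin{lemma}\label{factor}
Let $(q,\mu,j,\alpha)$ be admissible, $k\ge1$ and $l\ge\alpha$. Then
\begin{align}
 E_{j,\alpha}(k,l)&\le n^K\,w(k-1,l-\alpha),\label{rough}\\
 E_{j,\alpha}(k,l)&\le C\,\phi(k+q,l+\mu-\alpha)\,w(k+q,l+\mu-\alpha).\label{sharp}
\end{align}
\end{lemma}

\begin{proof}
Applying the equality in (\ref{w2}) $\alpha$ times, we get
\begin{equation}\label{down}
 E_{j,\alpha}(k,l)\le k^jn^{\sigma\alpha}\,w(k,l-\alpha).
\end{equation}
Since $k^jn^{\sigma\alpha}\le n^{M\sigma}$, the upper bound in (\ref{w3}) gives
(\ref{rough}).

Let us prove (\ref{sharp}). If $q=0$, then $\mu>\alpha$, and (\ref{w2}) and
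Lemma~\ref{index} give
$$\frac{E_{j,\alpha}(k,l)}{w(k,l+\mu-\alpha)}
 \le\frac{k^j(l+1)^\alpha}{(l+1)^{(\sigma-1)(\mu-\alpha)}}
 =k^j(l+1)^\gamma\le\phi(k,l)\le\phi(k,l+\mu-\alpha).$$
If $q\ge1$, start from $(k,l-\alpha)$, raise the first coordinate $q$ times,
and then raise the second $\mu$ times. From the first step on, the degree is at
least $n+M-\alpha\ge n$. By (\ref{w3}) and $k+1\le2k$, the first step
multiplies $w$ by at least $k^{s-1}(n/(2Mk))^{M\sigma}$, and each of the next
$q-1$ steps by at least $k^{s-1}$. By (\ref{w2}), each of the last $\mu$ steps
multiplies it by at least $n^{\sigma-1}$. Hence (\ref{down}) yields
$$\frac{E_{j,\alpha}(k,l)}{w(k+q,l+\mu-\alpha)}
 \le C\,k^{j-q(s-1)}n^\gamma\Bigl(\frac kn\Bigr)^{M\sigma}
 =C\,k^{j+\gamma-q(s-1)}\Bigl(\frac kn\Bigr)^{M\sigma-\gamma}\le Ck^m,$$
where we used Lemma~\ref{index}, $k\le n$ and $\gamma\le M\sigma$. Finally,
$k^m\le\phi(k+q,l+\mu-\alpha)$.
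\end{proof}

\subsection{On a majorant inequality}

Define
$$v_{k,l}=\frac{n^K|u_{k,l}|}{w(k,l)},\qquad
 H_{i,\mu,\bnu}=\frac{C}{c_0}\,(Mi+\mu+|\bnu|)^K\,|g_{i,\mu,\bnu}| .$$
The series $H=\sum H_{i,\mu,\bnu}t^ix^\mu\bz^{\bnu}$ has the same monomials as
$g$, and it converges near the origin because $g$ does.

\begin{lemma}\label{major}
For all $(k,l)\in\BN^*\times\BN$,
\begin{equation}\label{vrec}
 v_{k,l}\le\sum_{i,\mu,\bnu}H_{i,\mu,\bnu}\sideset{}{^*}\sum\prod_{h=1}^rv_{k_h,l_h}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{rec}) and Lemma~\ref{lower}, it suffices to show that (\ref{star})
implies
\begin{equation}\label{term}
 n^K\prod_{h=1}^r n_h^{-K}E_{j_h,\alpha_h}(k_h,l_h)
 \le C\,(Mi+\mu+r)^K\,\phi(k,l)\,w(k,l).
\end{equation}
For $r=0$ this holds because $n=Mi+\mu$ and $C\phi w\ge1$. For $r\ge1$, number
the factors so that $n_1$ is the largest of the $n_h$. Then
$n\le Mi+\mu+rn_1\le(Mi+\mu+r)n_1$. Apply (\ref{sharp}) for $h=1$ and
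(\ref{rough}) for $h\ge2$. As $\phi$ is nondecreasing, the left side of
(\ref{term}) is at most
$$C\,(Mi+\mu+r)^K\,\phi(k,l)\;w(k_1+q,l_1+\mu-\alpha_1)
  \prod_{h=2}^rw(k_h-1,l_h-\alpha_h).$$
By (\ref{star}) the arguments of $w$ add up to $(k,l)$, so (\ref{w1}) gives
(\ref{term}).
\end{proof}

\subsection{End of the proof}

Substitute $t=\eps^M$, $x=\eps$ and $z_{j,\alpha}=\eps^{M-1-\alpha}$ in $H$.
Since $M-1-\alpha\ge M/2$, each of the three kinds of monomials in
(\ref{shape}) becomes a power of $\eps$ with exponent at least $M$. The result
is therefore $O(\eps^M)$, and we can fix $\eps\in(0,1)$ such that
$$H\bigl(\eps^M,\eps,\{\eps^{M-1-\alpha}\}_{(j,\alpha)}\bigr)\le\eps^{M-1}.$$
Let $S_N$ be the sum of $v_{k,l}\,\eps^n$ over the points of $\BN^*\times\BN$
of degree $n\le N$. Multiply (\ref{vrec}) by
$\eps^n=\eps^{Mi+\mu}\prod_h\eps^{n_h-\alpha_h}$ and sum over $n\le N+1$. By
(\ref{drop}) only degrees $n_h\le N$ occur on the right, so
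$$S_{N+1}\le H\bigl(\eps^M,\eps,\{\eps^{-\alpha}S_N\}_{(j,\alpha)}\bigr).$$
As $S_0=0$ and $H\gg0$, induction gives $S_N\le\eps^{M-1}<1$ for all $N$. In
particular $v_{k,l}\le\eps^{-n}$, and since $\binom nl\le2^n$ we conclude that
$$|u_{k,l}|\le\eps^{-n}w(k,l)\le(2^\sigma/\eps)^{Mk+l}\,k!^{s-1}\,l!^{\sigma-1}.$$
Thus $u\in G\{t,x\}_{(s_0,\sigma_0)}$, and Theorem~\ref{main} is proved.\qed

\section{Proof of Theorem~\ref{opt}}\label{secopt}

By $c_2)$ we have $L(k,l)\ge k^m$, and the nonzero coefficients of each
$P_\Gamma$ are negative. So (N) and (GP) hold, and Theorem~\ref{main} gives the
sufficiency. For the necessity we may assume $\sigma_0>1$, since otherwise
$s_0=\sigma_0=1$. We bound the coefficients from below along a path in the
$(k,l)$-plane. The path is essentially the one in \cite[Section 5]{LT}.

Since $g\gg0$, (\ref{rec}) shows that all $u_{k,l}\ge0$, and that $u_{1,l}>0$
for $l\le m$. Given an admissible $(q,\mu,j,\alpha)$, keep a single term of
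(\ref{rec}), in which the factor $z_{j,\alpha}$ carries the index $(k,l)$ and
every other factor carries $(k_h,l_h)=(1,\alpha_h)$. As
$L(k+q,l+\mu-\alpha)=O(\phi(k,l))$, there is $c>0$ such that
\begin{equation}\label{move}
 u_{k+q,\,l+\mu-\alpha}\ge c\,\frac{k^jl^\alpha}{\phi(k,l)}\,u_{k,l}
 \qquad(k\ge1,\ l\ge m).
\end{equation}

Choose $(j_0,\alpha_0)\in\Lambda_1$ with $\sigma_0-1=d/p$, where
$d=d_{j_0,\alpha_0}>0$ and $p=p_{j_0,\alpha_0}$. Then
$(0,\alpha_0+p,j_0,\alpha_0)$ is admissible. Let $(q,\mu,j,\alpha)$ be any
admissible quadruple with $q\ge1$; there is one by $c_3)$. Put
$\delta=\alpha-\mu\le m$. Inequality (\ref{move}) applies to the two moves
$$A:(k,l)\mapsto(k,l+p),\qquad B:(k,l)\mapsto(k+q,l-\delta).$$
The point $(j_0,\alpha_0-d)$ lies on a nonvertical side of $\NP$, of slope
$-\theta\le0$ say. Hence
\begin{equation}\label{support}
 \theta\xi+\eta\le\theta j_0+\alpha_0-d\quad\mbox{for all }(\xi,\eta)\in\NP .
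\end{equation}
At $(m,0)$ this gives $\theta(m-j_0)<\alpha_0\le m-j_0$, so $\theta<1$.

Suppose that $u\in G\{t,x\}_{(s,\sigma)}$, so that
\begin{equation}\label{upper}
 \log u_{k,l}\le(s-1)\log k!+(\sigma-1)\log l!+O(k+l).
\end{equation}
Let $N$ be a large integer. We use repeatedly that a product of $N'$ distinct
positive integers is at least $N'!$, and that $\phi(k,l)=O(N^m)$ when
$k,l=O(N)$.

\medskip
\noindent{\bf Step 1.} Let $T=\lceil N^\theta\rceil$. Starting from $(1,m)$,
make $mT$ moves $A$ and then $T$ moves $B$. The path stays in $l\ge m$. It ends
at a point $(k_*,l_*)$ with $k_*\ge N^\theta$ and $k_*,l_*=O(N^\theta)$. Each
factor in (\ref{move}) is at least a constant times $N^{-m}$, so
$\log u_{k_*,l_*}\ge-O(N^\theta\log N)\ge-O(N)$.

\medskip
\noindent{\bf Step 2.} Let $b=\max\{\delta,1\}$, and make $bN$ further moves
$A$. Along them the values of $l$ are distinct, and
$\phi=O(N^{\theta j_0+\alpha_0-d})$ by (\ref{support}). Each factor in
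(\ref{move}) is thus at least a constant times $l^{\alpha_0}N^{d-\alpha_0}$,
whence
$$\log u_{k_*,\,l_*+pbN}\ge db\,N\log N-O(N).$$
Comparison with (\ref{upper}) gives $db\le(\sigma-1)pb$, that is,
$\sigma\ge\sigma_0$.

\medskip
\noindent{\bf Step 3.} If $\delta\ge1$, continue with $pN$ moves $B$, which
lead to $(k_*+pqN,l_*)$. Along them the values of $k$ are distinct, and so are
those of $l$. Hence
$$\log u_{k_*+pqN,\,l_*}\ge\bigl(d\delta+p(j+\alpha-m)\bigr)N\log N-O(N).$$
Comparing with (\ref{upper}) and dividing by $p$, we obtain
$$j+\mu+\sigma_0(\alpha-\mu)-m\le q(s-1).$$
A quotient in (\ref{s0}) can be positive only if $\alpha>\mu$ and
$L_{\mu,j,\alpha}<\infty$. In that case $(L_{\mu,j,\alpha},\mu,j,\alpha)$ is
admissible and the last inequality applies to it. Therefore $s\ge s_0$.\qed

\section{A generalization}\label{secgen}

As in \cite[Section 6]{LT}, keep the linear part of (\ref{eq}), but let $R_2$
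depend on the derivatives $(t\partial_t)^j\partial_x^\alpha u$ with
$(j,\alpha)$ in an arbitrary finite set ${\mathcal M}\subset\BN^2$. Define
$\sigma_0$ and $L_{\mu,j,\alpha}$ as before, and put
$$s_*=1+\max\Bigl[\,0,\ \sup_{\mu\in\BN}\ \max_{(j,\alpha)\in{\mathcal M}}
 \frac{j+\mu+\sigma_0(\alpha-\mu)-m}{L_{\mu,j,\alpha}}\Bigr].$$
This is finite, because each numerator is at most $j+\sigma_0\alpha$.

\begin{theo}\label{general}
Under {\rm(N)} and {\rm(GP)}, this equation has a unique formal solution with
$u(0,x)\equiv0$, and $u\in G\{t,x\}_{(s_*,\sigma_0)}$.
\end{theo}

\begin{proof}
Choose $M$ so large that (\ref{M}) holds on $I_m\cup{\mathcal M}$, and take
$s=s_*$ and $\sigma=\sigma_0$. The case $q\ge1$ of Lemma~\ref{index} now holds
by the definition of $s_*$. The rest of the argument in Sections~\ref{secprep}
and~\ref{secproof} is unchanged.
\end{proof}

The index in \cite[Theorem 4]{LT} has
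$\max\{\alpha,\mu+\sigma_0(\alpha-\mu)\}$ in place of
$\mu+\sigma_0(\alpha-\mu)$. Theorem~\ref{general} therefore contains that
result, and it can be strictly stronger.

\medskip
\noindent\textbf{Example:} For
$t\partial_tu=xt+x(x\partial_x)u+tx^3\partial_x^2u$, the general theorem of
\cite{LT} gives the order $(2,2)$, and the better order $(1,2)$ is obtained
there by a separate computation. Here $\sigma_0=2$ and $s_*=1$, so
Theorem~\ref{general} gives $(1,2)$ directly.

\begin{thebibliography}{99}

\bibitem{CLT} H. Chen, Z. Luo and H. Tahara, Formal solutions of nonlinear
first order totally characteristic type PDE with irregular singularity,
\emph{Ann. Inst. Fourier} 51 (2001), 1599--1620.

\bibitem{CT} H. Chen and H. Tahara, On totally characteristic type non-linear
partial differential equations in the complex domain, \emph{Publ. Res. Inst.
Math. Sci.} 35 (1999), 621--636.

\bibitem{GT} R. G\'erard and H. Tahara, \emph{Singular Nonlinear Partial
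Differential Equations}, Vieweg, 1996.

\bibitem{LT} A. Lastra and H. Tahara, Maillet type theorem for nonlinear
totally characteristic partial differential equations, \emph{Math. Ann.} 377
(2020), 1603--1641. Statements and numbering are cited from arXiv:1810.06349.

\bibitem{lax} P. D. Lax, Nonlinear hyperbolic equations, \emph{Comm. Pure Appl.
Math.} 6 (1953), 231--258.

\bibitem{maillet} E. Maillet, Sur les s\'eries divergentes et les \'equations
diff\'erentielles, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 20 (1903), 487--518.

\bibitem{malgrange} B. Malgrange, Sur le th\'eor\`eme de Maillet,
\emph{Asymptotic Anal.} 2 (1989), 1--4.

\bibitem{MH} M. Miyake and Y. Hashimoto, Newton polygons and Gevrey indices for
linear partial differential operators, \emph{Nagoya Math. J.} 128 (1992),
15--47.

\bibitem{P} P. Pong\'erard, Sur une classe d'\'equations de Fuchs non
lin\'eaires, \emph{J. Math. Sci. Univ. Tokyo} 7 (2000), 423--448.

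\bibitem{S} A. Shirai, Maillet type theorem for singular first order nonlinear
partial differential equations of totally characteristic type. Part II,
\emph{Opuscula Math.} 35 (2015), 689--712.

\bibitem{T} H. Tahara, Generalized Poincar\'e condition and convergence of
formal solutions of some nonlinear totally characteristic equations,
\emph{Tokyo J. Math.} 39 (2017), 863--883.

\end{thebibliography}
\end{document}
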